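\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\sY}{\mathcal Y}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Tm}{\mathsf T}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\iso}{\xrightarrow{\sim}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

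\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Principal bundles in positive characteristic]{Principal bundles under reductive groups\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
O'Sullivan proved that over an algebraically closed field of characteristic $0$, every complete connected scheme carries a universal principal bundle with proreductive structure group.
We extend this theorem, and its form for groupoids, to perfect fields of any characteristic $p$.
The homomorphisms allowed are those commuting with the exponential.
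The root systems allowed are those with Coxeter number at most $p-2$, with $A_1$ added for $p=3$ and $D_8$ removed for $p=17$.
Every other root system with Coxeter number less than $p$ gives a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme over an algebraically closed field $k$.
Suppose that $H^0(X,\sO_X)$ is henselian local with residue field $k$, as it is when $X$ is complete and connected.
For $k$ of characteristic $0$, O'Sullivan \cite[Theorem~1.1]{OS} constructed a proreductive group $G_0$ such that principal bundles over $X$ under any reductive group $G$ correspond to conjugacy classes of homomorphisms $G_0 \to G$.
Grothendieck's classification over the projective line is the case $G_0=\bG_m$.
The construction uses a splitting theorem for tensor categories going back to \cite{AK}, and depends on the complete reducibility of representations of reductive groups.
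Here we prove the theorem in every characteristic, and determine the exact bound on the Coxeter number that it requires.

Write $p \ge 0$ for the characteristic of $k$.
Call an affine $k$-group scheme $G$ of finite type \emph{tame} if it has a smooth connected semisimple normal subgroup $G^\sms$ such that
\begin{itemize}
\item $G/G^\sms$ is an extension of a finite \'etale group of order invertible in $k$ by a connected group of multiplicative type;
\item if $p>0$, the largest Coxeter number $h(G)$ of a simple factor of $G^\sms$ is less than $p$.
\end{itemize}
Groups which are not smooth must be allowed, since a line bundle of order $p$ has structure group $\mu_p$.
A tame group has an exponential map from nilpotent to unipotent elements.
A homomorphism $f$ of tame groups will be called \emph{saturated} if $f(\exp x)=\exp(df(x))$ for all nilpotent $x$.
This condition excludes Frobenius twists on the semisimple part, and without it the theorem fails already for elliptic curves (Example~\ref{ex:frob}).

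For $p=0$ we call every irreducible root system \emph{admissible}.
For $p>0$ the admissible ones are those whose Coxeter number $h$ satisfies
\[
h \le p-2,
\]
with two modifications: \emph{$A_1$ is admissible for $p=3$, and $D_8$ is not admissible for $p=17$}.
A tame group is admissible if the root systems of its simple factors are.

More generally, a tame (resp.\ admissible) $k$-group is the limit of a filtered inverse system of such groups of finite type, with faithfully flat saturated transition maps.
The system is part of the data, and $\lim L_i \to \lim G_j$ is called saturated if each of its components factors through a saturated $L_i \to G_j$.
We write $\Hom^\sat$ for the set of saturated homomorphisms, and $H^1(X,G)$ for the set of isomorphism classes of $fpqc$ principal $G$-bundles.
For $p=0$ these definitions give all proreductive groups and all homomorphisms.

\begin{thm}\label{t:repr}
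Let $k$ be algebraically closed of characteristic $p \ge 0$, and let $X$ be a $k$-scheme such that $H^0(X,\sO_X)$ is henselian local with residue field $k$.
\begin{enumerate}
\item\label{i:smooth}
There exist an admissible $k$-group $G_0$ and bijections
\begin{equation}\label{e:bij}
\Hom^\sat(G_0,G)/G(k) \iso H^1(X,G)
\end{equation}
for all smooth admissible $G$ of finite type, natural for saturated homomorphisms.
\item\label{i:all}
The functor $H^1(X,-)$ on the category of all admissible $k$-groups and saturated homomorphisms up to conjugacy is representable if and only if the following condition holds.
\begin{itemize}
\item[(U)] Either $p=0$, or every unit of $H^0(X',\sO_{X'})$ is a $p$th power for every finite \'etale Galois cover $X' \to X$ of degree prime to $p$.
\end{itemize}
\end{enumerate}
\end{thm}

Condition (U) holds if $X$ is complete, connected and reduced.
Every such scheme thus carries a universal admissible principal bundle.
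The case $p=0$ of \ref{i:all} is O'Sullivan's theorem.
For $G=GL_n$ with $n \le p-2$, the bijection \eqref{e:bij} matches vector bundles of rank $n$ with $n$-dimensional representations of height less than $p$ (cf.\ Lemma~\ref{l:height}).

By a \emph{tame subgroup} we always mean one whose embedding is saturated.

\begin{cor}\label{c:min}
Let $X$ be as in Theorem~\textup{\ref{t:repr}}, and let $P$ be a principal bundle over $X$ under a smooth admissible group $G$ of finite type.
Among the tame subgroups of $G$ to which $P$ can be reduced, there is one which is conjugate into all the others.
\end{cor}

The most general form of O'Sullivan's theorem \cite[Theorem~12.5(i)]{OS} concerns transitive affine groupoids over $X$ which receive a morphism from a fixed pregroupoid $H$.
It covers fields that are not algebraically closed, equivariant bundles, and bundles with connection.
This form extends as well.
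The definitions, including that of (U) in this setting, are in Sections~\ref{s:slices} and \ref{s:universal}.

\begin{thm}\label{t:init}
Let $k$ be a perfect field and $H$ be a pregroupoid over a $k$-scheme $X$ such that $H^0_H(X,\sO_X)$ is henselian local with residue field $k$.
The category of admissible groupoids over $H$ and saturated morphisms up to conjugacy has an initial object if and only if \textup{(U)} holds.
Condition \textup{(U)} holds when $k$ has characteristic $0$, and also when $X$ is reduced and $H^0_H(X,\sO_X)=k$.
\end{thm}

Taking $X=\Spec(k)$ shows that every affine group scheme $H$ over a perfect field has an admissible envelope $H \to G_0$.
Each homomorphism from $H$ to an admissible group factors through a saturated homomorphism from $G_0$, unique up to conjugacy.
In characteristic $0$ this is the generalised Jacobson--Morosov theorem of \cite{AK} and \cite{O10}.

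We do not treat groups with $h \ge p$.
Below that limit, the list of admissible root systems cannot be enlarged.

\begin{thm}\label{t:sharp}
Let $k$ be algebraically closed of characteristic $p>0$, and let $\Phi$ be an irreducible root system with Coxeter number less than $p$ which is not admissible.
Then there is a $k$-scheme $X$ of finite type, satisfying $H^0(X,\sO_X)=k$ and \textup{(U)}, with the following property.
No tame $k$-group $G_0$ admits natural bijections \eqref{e:bij} for all smooth tame $G$ of finite type whose simple factors are admissible or of type $\Phi$.
For $\Phi=A_{p-2}$ one may take for $X$ a general smooth projective curve of genus $2$.
\end{thm}

In positive characteristic, the closest earlier representability result known to us is \cite[Proposition~8.7]{OS}, on groups whose identity component is of multiplicative type.
Minimal reductive structure groups were considered in characteristic $0$ by Bogomolov \cite{Bog}, and Corollary~\ref{c:min} for $p=0$ is contained in \cite[\S 13]{OS}.
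Minimal reductions to Levi subgroups are studied in \cite{BBN}.
The theory of saturation that we use is due to Serre \cite{Ser94,Ser05}, and for group schemes to Deligne \cite{Del14} and Balaji, Deligne and Parameswaran \cite{BDP}.
Luna's slice theorem \cite{Lun} was carried over to characteristic $p$ under separability hypotheses in \cite{BR}, and for modules of low height in \cite{BDP}.
The example of a curve in Theorem~\ref{t:sharp} rests on a theorem of Hoshi \cite{Hos} and Wakabayashi \cite{Wak} about dormant opers.

The proof follows the pattern of Brown's representability theorem.
Products of bundles exist, so the point is to equalise two homomorphisms $f_1,f_2:L \to G$ along which an $L$-bundle has isomorphic push forwards.
An isomorphism between these singles out a closed orbit of $L$ acting on $G$ by twisted conjugation.
An \'etale slice at this orbit then reduces the bundle to the stabiliser.
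The slice exists provided that the image of $df_1-df_2$ is a direct summand of $\Lie G$ under the stabiliser.
For $p>2h-2$ this follows from Serre's semisimplicity theorems.
For $h+2 \le p \le 2h-2$ the module $\Lie G$ need not be semisimple.
The main new step, Theorem~\ref{t:split}, is that this particular submodule still splits off.
The exception at $p=17$ comes from the spin representation of $B_4$.

Section~\ref{s:tame} collects facts on tame groups, Section~\ref{s:split} proves the splitting theorem, and Section~\ref{s:slices} constructs the slices.
Theorem~\ref{t:init} is proved in Section~\ref{s:universal}, Theorem~\ref{t:repr} and its corollary in Section~\ref{s:bundles}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\section{Tame groups}\label{s:tame}

\emph{Throughout this section $k$ is algebraically closed and groups are of finite type.}

\medskip

The statements below are standard for $p=0$, where a condition ``less than $p$'' is to be regarded as empty.
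We assume $p>0$ in the proofs.

Let $G$ be tame.
As $p>h(G)$, the simply connected cover of $G^\sms$ has \'etale centre, the simple factors have simple Lie algebras, and the Killing form of $\Lie G^\sms$ is non-degenerate.
Denote by $C$ the identity component of the centraliser of $G^\sms$.
Since $G^0$ acts on $G^\sms$ by inner automorphisms, $G^\sms \times C \to G^0$ is an \'etale isogeny.
The group $C$ is of multiplicative type and central in $G^0$.
Nilpotent elements of $\Lie G$ lie in $\Lie G^\sms$, and unipotent elements of $G(k)$ lie in $G^\sms(k)$.
The quotient $G/G^\sms$ is linearly reductive.

The exponential is the unique equivariant isomorphism from the nilpotent to the unipotent variety of $G^\sms$ with the following property \cite[2.2]{BDP}.
For $U$ the unipotent radical of a Borel subgroup, it induces a group isomorphism $\Lie U \to U$ for the Campbell--Hausdorff law, with differential the identity.
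It is compatible with isomorphisms, products and central isogenies.
For a root vector $e$, the map $t \mapsto \exp(te)$ is the root homomorphism with derivative $e$.
A homomorphism $f$ is saturated as soon as $f(\exp te)=\exp(t\,df(e))$ for all root vectors $e$, because both $f \circ \exp$ and $\exp \circ\, df$ are homomorphisms on $\Lie U$.

A reductive subgroup $M$ of $G$ has $h(M) \le h(G)$.
For $p \ge 5$ this holds because $h-1$ is the nilpotency class of $\Lie U$.
For $p=3$ and $p=2$ it holds because $\Lie U$ is respectively abelian and zero.

\begin{lem}\label{l:sub}
Let $M$ be a subgroup scheme of a tame group $G$ with $M^0_\red$ reductive.
Suppose that $\exp(tx) \in M(k)$ for all $t \in k$, whenever $x$ is nilpotent and either $x \in \Lie M$ or $\exp x \in M(k)$.
Then $M$ is a tame subgroup of $G$.
It is admissible if $G$ is.
\end{lem}

\begin{proof}
Every nilpotent element of $\Lie M$ lies in $\Lie M_\red$.
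By \cite[Theorem~2.7]{BDP}, this and the reductivity imply that $M^0$ is generated by $M^0_\red$ and a central connected subgroup of multiplicative type.
An element of order $p$ in $\pi_0(M)$ would lift to a unipotent element of $M(k)$, but these lie in $M^0$.
Hence $M$ is tame, with $M^\sms$ the derived group of $M^0_\red$.

Let $e$ be a root vector of $M^\sms$.
The homomorphism $t \mapsto \exp(te)$ formed in $G$ has values in $M^\sms$, has derivative $e$, and is equivariant for the maximal torus of $M^\sms$.
It is therefore the root homomorphism, so the embedding is saturated.

Since $h(M) \le h(G)$, for the last statement we need only exclude a factor $D_8$ of $M$ when $p=17$.
The admissible types of rank at least $8$ are then the $A_n$ with $8 \le n \le 14$, and $D_8$ has no non-trivial representation of dimension less than $16$.
\end{proof}

\begin{lem}\label{l:image}
Let $f:L \to G$ be a saturated homomorphism of tame groups.
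Then $f(L)$ is a tame subgroup and $L \to f(L)$ is saturated.
If $f$ is faithfully flat, the inverse image of a tame subgroup is a tame subgroup.
\end{lem}

\begin{proof}
The kernel of $df$ on $\Lie L^\sms$ is the Lie algebra of a product of simple factors.
These factors are generated by exponentials, so $f$ kills them.
Up to \'etale central isogenies, $L^\sms \to f(L^\sms)$ is thus the projection onto the other factors.
It follows that $f(L)$ is tame, and that $L \to f(L)$ is saturated and surjective on nilpotent elements.
The embedding of $f(L)$ is then saturated too.
The last statement follows from Lemma~\ref{l:sub}, because $(\Ker f)^0_\red$ is normal in $L^0_\red$ and hence reductive.
\end{proof}

The \emph{height} $\hgt_G V$ of a representation $V$ of $G$ is the largest weight on $V$ of the sum $2\rho^\vee$ of the positive coroots of $G^\sms$.
For $G$ semisimple, $\Lie G$ has height $2h(G)-2$.
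We write $\Lm(a)$ for the simple $SL_2$-module of highest weight $a$.

By the linkage principle, a module for a semisimple group is the direct sum of its components for the orbits of the affine Weyl group.
We call these its \emph{linkage components}.
If all dominant weights of the module lie in the closed bottom alcove, then it is semisimple and its simple summands have the same characters as in characteristic $0$ \cite[II.5.6, II.6.17]{Jan}.
This applies to modules of height less than $p$ \cite{Ser94}.

\begin{lem}[cf.\ \cite{Ser05}]\label{l:height}
If $L \to G$ is a saturated homomorphism of tame groups, then $\hgt_L V \le \hgt_G V$ for every representation $V$ of $G$.
A homomorphism $L \to GL(V)$ with $\dim V<p$ is saturated if and only if $\hgt_L V<p$.
\end{lem}

\begin{proof}
The weights of $2\rho^\vee$ on $\Lie U$ are at least $2$, and those on $V$ differ by at most $2\hgt_G V$.
By equivariance, the matrix coefficients of $\exp(tx)$ on $V$ thus have degree at most $\hgt_G V$ in $t$.

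The principal homomorphism $SL_2 \to L^\sms$ is saturated and induces $2\rho^\vee$ on the torus \cite[\S 2]{Ser96}.
For the inequality we may therefore assume $L=SL_2$.
If $a=\hgt_L V$, then $V$ has the subquotient $\Lm(a) \subset \Sym^a(k^2)$, on which a root subgroup has the matrix coefficient $t^a$.
Hence $a \le \hgt_G V$.

This gives the ``only if'' in the second statement.
The ``if'' holds because a homomorphism $\bG_a \to GL(V)$ of degree less than $p$ is the truncated exponential of its derivative.
\end{proof}

We shall need to embed a tame group $L$ into smooth ones.
With $C \subset L$ as above, let $Z$ be the kernel of $p^r$ on $C$, where $r$ is least such that $C/Z$ is a torus.
For $p=0$ take $Z=1$.
Then $Z$ is infinitesimal and $L/Z$ is smooth.
A \emph{smoothing torus} for $L$ is a torus $T$ with an action of $\pi_0(L)$ and an equivariant embedding $Z \to T$.
Given one, put
\[
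L_T=(T \rtimes L)/Z,
\]
with $Z$ embedded by $z \mapsto (z^{-1},z)$.
This is a smooth tame group containing $L$, with the same semisimple part, and $L_T/L=T/Z$.
There is a canonical smoothing torus $T_0$, whose character group is free on the set of characters of $Z$.

\begin{lem}\label{l:torus}
Let $f:L \to G$ be a saturated homomorphism of tame groups with $G$ smooth.
Then there is a canonical torus $T_f \subset G$ which contains $f(Z)$ and is normalised by $f(L)$.
If $T=T_0 \times T_f$, then $f$ extends to a saturated homomorphism $L_T \to G$.
\end{lem}

\begin{proof}
The identity component $E$ of the centraliser of $f(Z)$ is smooth and reductive \cite[A.8.10, A.8.12]{CGP}.
Its centre is smooth because $h(E)<p$, and contains the connected group $f(Z)$.
Take for $T_f$ the identity component of this centre.
The extension sends $(t_0,t,l)$ to $tf(l)$.
\end{proof}

\section{The splitting theorem}\label{s:split}

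\emph{Throughout this section $k$ is algebraically closed, groups are connected, semisimple and admissible, and homomorphisms are saturated.}

\medskip

Lie algebras are denoted by the corresponding gothic letters.

\begin{thm}\label{t:split}
Let $D \to L$ and $f_1,f_2:L \to G$ be homomorphisms such that the two composites $D \to G$ coincide.
\begin{enumerate}
\item\label{i:triv}
The $D$-module $\fg$ is the direct sum of $\fg^D$ and a module with no trivial composition factor.
\item\label{i:summand}
The image of $df_1-df_2:\fl \to \fg$ is a direct summand of the $D$-module $\fg$.
\end{enumerate}
\end{thm}

By Lemma~\ref{l:height},
\begin{equation}\label{e:ht}
\hgt_D \fg \le 2h(G)-2.
\end{equation}
For $p \le 3$ the $D$-module $\fg$ is thus semisimple, and the theorem is clear.
\emph{For the rest of the section we assume $p \ge 5$}, so that all Coxeter numbers are at most $p-2$.
We may also assume all groups simply connected.

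\begin{lem}\label{l:alcove}
If $D$ is simple of rank at least $2$, then for any homomorphism $D \to G$ the dominant weights of $D$ on $\fg$ lie in the closed bottom alcove.
\end{lem}

\begin{proof}
We may assume $D \to G$ non-trivial, so that $h(D) \le h(G)$.
Let $\theta$ be the highest coroot of $D$, let $\mu$ be a dominant weight of $\fg$, and put $m=\langle \mu,\theta \rangle$.
It suffices to prove
\[
m+h(D)-1 \le h(G)+2.
\]
This is clear for $m \le 3$.
Let $c+1$ be the dual Coxeter number of the system of coroots.
The tables give $c \ge 2$ and $h(D) \le 2c$.
There are $2c-2$ positive coroots other than $\theta$ which are not orthogonal to $\theta$, and they fall into pairs with sum $\theta$.
Hence $cm \le \langle \mu,2\rho^\vee \rangle \le 2h(G)-2$ by \eqref{e:ht}.
For $m \ge 4$ we get
\[
h(G)+2-(m+h(D)-1) \ge cm/2+4-m-2c=(c-2)(m-4)/2 \ge 0. \qedhere
\]
\end{proof}

A factor of $D$ of rank $1$ has weights at most $2p-6$ on $\fg$.
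In the range from $0$ to $2p-2$, a weight $c$ of $SL_2$ is linked only to itself and $2p-2-c$.
With Lemma~\ref{l:alcove}, this shows that every composition factor of $\fg$ linked to the trivial module is trivial, which proves Theorem~\ref{t:split}\ref{i:triv}.
The lemma also gives:
\begin{equation}\label{e:semis}
\parbox{0.82\textwidth}{\emph{a $D$-submodule of $\fg$ is semisimple if every rank $1$ factor of $D$ has weights less than $p$ on it.}}
\end{equation}
The next two lemmas will be used to control the weights which are not less than $p$.

\begin{lem}\label{l:table}
Let $W$ be a simple module for a complex semisimple Lie algebra, with $\dim W \le 2\hgt W-3$.
Then exactly one simple factor acts non-trivially.
Either its image is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$, or it has type $A_1$, or it occurs in the following table.
\[
\begin{array}{c|cc|cccccc}
 & G_2 & B_3 & G_2 & C_3 & B_4 & D_5 & F_4 & E_6 \\ \hline
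\dim W & 7 & 8 & 14 & 14 & 16 & 16 & 26 & 27 \\
\hgt W & 6 & 6 & 10 & 9 & 10 & 10 & 16 & 16 \\
h & 6 & 6 & 6 & 6 & 8 & 8 & 12 & 12
\end{array}
\]
\end{lem}

\begin{proof}
Put $b=\hgt W$, and let $w_r$ be the multiplicity of the weight $b-2r$ of the principal $\mathfrak{sl}_2$.
The sequence $w_0,\dots,w_b$ is positive, symmetric and unimodal.
In particular $\dim W \ge b+1$, so $b \ge 4$.
If $w_2 \ge 2$ then $\dim W \ge (b+1)+(b-3)$, contrary to hypothesis.
Hence $w_1=w_2=1$.

Since $w_1=1$, the highest weight is $\lambda=m\omega_\alpha$ for a single simple root $\alpha$.
The weights counted by $w_2$ include $\lambda-\alpha-\beta$ for each neighbour $\beta$ of $\alpha$, and $\lambda-2\alpha$ if $m \ge 2$.
Outside type $A_1$, we therefore have $m=1$ and $\alpha$ is an end node.

Apart from the natural modules of the classical algebras and their duals, the end nodes give the following pairs $(\dim W,\hgt W)$:
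\begin{gather*}
B_n,\ D_{n+1}:\ (2^n,\ n(n+1)/2); \qquad
C_n:\ \Bigl(\tfrac{1}{n+2}\tbinom{2n+2}{n+1},\ n^2\Bigr); \\
G_2:\ (7,6),\ (14,10); \quad F_4:\ (26,16),\ (52,22); \quad E_6:\ (27,16),\ (78,22); \\
E_7:\ (56,27),\ (133,34),\ (912,49); \quad E_8:\ (248,58),\ (3875,92),\ (147250,136).
\end{gather*}
The inequality leaves the entries of the table, together with $(5,4)$ for $C_2$ and $(8,6)$ for $D_4$.
In these last two cases the image is $\mathfrak{so}(W)$.
\end{proof}

\begin{lem}\label{l:exc}
Let $F$ be simple of exceptional type, and let $A$ be the image of a homomorphism $SL_2 \to F$ which has a weight $\ge p$ on $\ff$.
\begin{enumerate}
\item If $F$ is not of type $E_6$, then $A$ is a maximal connected subgroup, and only the identity automorphism of $F$ fixes $A$ pointwise.
\item If $F$ is of type $E_6$, then exactly one automorphism $\sigma \ne 1$ fixes $A$ pointwise.
The only connected semisimple subgroup strictly between $A$ and $F$ is $F^\sigma$, which has type $F_4$.
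\end{enumerate}
\end{lem}

\begin{proof}
The weights of $A$ on $\ff$ are at most $2p-2$, so $A$ is a good $A_1$ in the sense of Seitz.
By \cite{Sei00}, such a subgroup is determined up to conjugacy by its unipotent class, and its weights are given by the weighted Dynkin diagram of that class.
From the diagrams and closure relations in \cite[Chapter~13]{Car}, the classes with the largest top weights on $\ff$ are as follows.
\[
\begin{array}{c|c|l|c}
F & \text{least } p & \text{classes and top weights} & \text{other classes} \\ \hline
G_2 & 11 & & \le 10 \\
F_4 & 17 & F_4:22 & \le 14 \\
E_6 & 17 & E_6:22 & \le 16 \\
E_7 & 23 & E_7:34,\ E_7(a_1):26 & \le 22 \\
E_8 & 37 & E_8:58,\ E_8(a_1):46,\ E_8(a_2):38 & \le 34
\end{array}
\]
Thus $A$ belongs to one of the seven classes named.

The six outside $E_6$ have the diagrams of the six classes of subgroups $A_1$ of $F_4$, $E_7$, $E_8$ which are maximal among connected subgroups.
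These exist for the primes in question \cite{Sei91,Tes}, and are good, so $A$ is one of them.
All automorphisms of these three groups are inner.
The centraliser of any element has dimension at least the rank, which exceeds $\dim A$.
By maximality, an element centralising $A$ is therefore central.

In $E_6$ the group $A$ is principal.
An automorphism fixing it pointwise preserves the corresponding pinning, so is either $1$ or the pinned involution $\sigma$, which does fix it.
By \cite[Theorem~1.4]{TZ}, a proper connected semisimple subgroup of $E_6$ containing a regular unipotent element is of type $A_1$ or is the fixed group $F_4$ of a conjugate of $\sigma$.
If that fixed group contains $A$, the conjugate is $\sigma$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:split}\ref{i:summand}}]
Fix $D$, and consider groups under $D$, that is, groups equipped with a homomorphism from $D$.
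We shall define a list of \emph{standard} $D$-modules and, for each simple group $F$ under $D$, a decomposition of $D$-modules
\[
\ff=M(F) \oplus N(F).
\]
Here $M(F)$ will be semisimple, and $N(F)$ will be identified with a direct sum of standard modules.
For a product of simple groups we take direct sums.
The following will then be verified for every $f:L \to G$ under $D$.
\begin{equation}\label{e:claim}
\parbox{0.82\textwidth}{\emph{$df$ maps $M(L)$ to $M(G)$ and $N(L)$ to $N(G)$.
Its component between two standard summands is a scalar if they are the same member of the list, and is zero otherwise.}}
\end{equation}
The same then holds for $df_1-df_2$.
This map is thus the direct sum of a map to a semisimple module and of maps $1_N \otimes e$, with $N$ standard and $e$ a linear map of vector spaces.
Its image is therefore a direct summand.

Call a simple group $F$ under $D$ \emph{large} if some rank $1$ factor $S$ of $D$ has a weight $\ge p$ on $\ff$.
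If $F$ is not large, put $M(F)=\ff$, which is semisimple by \eqref{e:semis}.
A large $F$ has $h(F)+2 \le p \le 2h(F)-2$, so $h(F)=5$ or $h(F) \ge 7$.

\smallskip
(1) \emph{Definitions for large classical groups.}
Let $S$ be a rank $1$ factor of $D$, and let $p/2<a \le p-2$.
The invariant form on $\Lm(a)$ splits $\End \Lm(a)$ into a self-adjoint and a skew-adjoint part.
In these, let $N^+_{S,a}$ and $N^-_{S,a}$ respectively be the sum of the linkage components having a weight $\ge p$.
We put these $S$-modules on the list of standard modules, and write $N_{S,a}$ for their sum.
By linkage,
\begin{equation}\label{e:low}
\text{every composition factor of $N_{S,a}$ has highest weight $\ge 2p-2-2a$.}
\end{equation}
In particular the elements of $N_{S,a}$ have trace $0$.

Let $F$ be large and classical, with $S$ as in the definition.
By the restriction on $h(F)$, its natural module $V$ is well defined up to duality, and we fix it.
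Its dimension $n$ is at most $p-2$, except in type $D$ where $n \le p-1$.
Since $\hgt_F V<n$, the module $V$ is semisimple for any group mapping to $F$, with characters as in characteristic $0$.

Let $a$ be the top weight of $S$ on $V$.
Then $2a \ge p+1>n$.
Hence $V=V_1 \oplus V'$, where $V_1$ is the unique copy of $\Lm(a)$ and $V'$ is the sum of the other isotypic parts.
The other factors of $D$ act trivially on $V_1$.
On $V'$, every rank $1$ factor has weights at most $n-a-2<p/2$.
In particular $S$ and $V_1$ are determined by $F$.
In type $D$ the top weight of $\ff=\bigwedge^2V$ is $2a-2$, so that $2a \ge p+3$.
In all cases therefore
\begin{equation}\label{e:n}
n \le 2a-3.
\end{equation}

Denote by $\pi$ the projection $\End V \to \End V_1=\End \Lm(a) \to N_{S,a}$.
It retracts $\ff$ onto $N_{S,a}$ in type $A$, and onto $N^-_{S,a}$ in the other types.
Put $N(F)=\pi(\ff)$ and $M(F)=\ff \cap \Ker \pi$.
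On $\Hom(V_1,V')$, $\Hom(V',V_1)$ and $\End V'$, all rank $1$ factors have weights less than $p$.
The same then holds on $\Ker \pi$, so $M(F)$ is semisimple by \eqref{e:semis}.

\smallskip
(2) \emph{Definitions for large exceptional groups.}
Let $F$ be large and exceptional, and let $A$ be the image of $S$.
The semisimple overgroups of $A$ are simple by Lemma~\ref{l:exc}, so $A$ is also the image of $D$.
Let $M(F)$ be the linkage component of $\Lm(2)$ in $\ff$, and $N(F)$ be the sum of the other components.
As $2p-4$ is not a weight, $M(F)$ is semisimple.
It contains $\Lie A$.

Choose one such $F$ in each isomorphism class under $D$.
If $F$ is not of type $E_6$, put $N(F)$ on the list.
If it is, put the $(-1)$-eigenspace of $\sigma$ in $N(F)$ on the list; the other eigenspace is $N(F^\sigma)$.
By Lemma~\ref{l:exc}, the resulting identifications with standard modules are unique up to sign.

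\smallskip
(3) \emph{Verification of \eqref{e:claim}.}
We may assume $G$ simple.
Write $L=\prod L_i$ with $L_i$ simple.
Each map $\fl_i \to \fg$ is $D$-linear, and is zero or injective.
If $G$ is not large, the large $L_i$ thus map to zero, and there is nothing more to check.

Suppose that $G$ is large and exceptional.
By Lemma~\ref{l:exc}, $f(L)$ is $A$, $G$ or $G^\sigma$.
Hence exactly one $\fl_i$ maps non-trivially, and it maps isomorphically onto $\Lie f(L)$.
If $f(L)=A$, then $L_i$ is not large and $\fl_i$ maps into $M(G)$.
Otherwise $L_i \to f(L)$ is an isomorphism under $D$, and \eqref{e:claim} holds by (2).

Suppose that $G$ is large and classical, with $V$, $V_1$, $a$ and $\pi$ as in (1).
As an $L$-module, $V=W \oplus W'$ with $W$ simple, $V_1 \subset W$ and $W' \subset V'$.
A large factor of $L$ acts trivially on $W'$, since its Lie algebra cannot embed into $\End V'$.
We have $\hgt_L W \ge a$, so Lemma~\ref{l:table} applies to $W$ by \eqref{e:n}.
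Let $L_1$ be the factor which acts on $W$.
The other factors map into $\Ker \pi$, and map to zero if they are large.
It remains to consider $L_1$, and there are three cases.

\emph{The image of $\fl_1$ in $\End W$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.}
Then $\pi(\fl_1)$ is $N_{S,a}$ or $N^-_{S,a}$.
Each of these is zero or has a weight $\ge p$.
Thus if $L_1$ is not large, $\fl_1$ maps into $M(G)$.
If $L_1$ is large, then $W$ is its natural module or the dual, with the same summand $V_1$, and $\fl_1 \to \fg$ is extension by zero from $W$ to $V$.
This respects $M$ and $N$.
It is the identity on $N^-_{S,a}$, and is $\pm 1$ on $N^+_{S,a}$ when that occurs.

\emph{$W$ is in one of the first two columns of the table.}
Then $7 \le n<p<2a \le 12$, so $p=11$ and $a=6$.
The group $L_1$ is not large and $W$ is orthogonal, so $\pi(\fl_1) \subset N^-_{S,6}$.
This module is zero, because $\bigwedge^2\Lm(6)$ has weights at most $10$.

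\emph{$L_1$ has type $A_1$, or $W$ is in one of the last six columns.}
We claim that
\begin{equation}\label{e:key}
\hgt_L W+h(L_1)<p.
\end{equation}
In type $A_1$ the left side is $\dim W+1$.
Failure would force $W=V$ to be of even dimension $p-1$ and orthogonal, whereas $\Lm(p-2)$ is symplectic.
For the last six columns the left side is respectively
\[
16,\quad 15,\quad 18,\quad 18,\quad 28,\quad 28,
\]
while $p>\dim W$ gives the lower bounds $17$, $17$, $17$, $17$, $29$, $29$ for $p$.
The only possible failure has $p=17$ and $\dim W=16$.
Then $n=p-1$ and $G$ has type $D_8$, which is not admissible.
This proves \eqref{e:key}.
By \eqref{e:ht}, the weights on $\fl_1$ of any rank $1$ factor of $D$ are now at most
\[
2h(L_1)-2<2p-2-2a<p.
\]
Thus $L_1$ is not large, and $\pi(\fl_1)=0$ by \eqref{e:low}.
\end{proof}

\section{Slices}\label{s:slices}

\emph{From here to the end of Section~\ref{s:bundles}, $k$ is perfect, and $H$ is a pregroupoid over a $k$-scheme $X$ such that $A=H^0_H(X,\sO_X)$ is henselian local with residue field $k$.}

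\medskip

A pregroupoid over $X$ is a $2$-truncated simplicial $k$-scheme with $H_{[0]}=X$, and $H^0_H$ denotes invariant sections \cite[\S 2]{OS}.
By a morphism $(X,H) \to \sY$ to a stack we mean an object of $\sY(X)$ with an isomorphism between its two pullbacks to $H_{[1]}$, satisfying the cocycle condition on $H_{[2]}$.
For $H=X$ this is just a morphism $X \to \sY$.
A morphism $(X,H) \to \Spec(B)$ is a homomorphism $B \to A$.

We begin with the linear algebra needed for a slice.
Write $\Theta_y$ for the tangent space at $y$.

\begin{lem}\label{l:section}
Suppose that $k$ is algebraically closed.
Let $f_1,f_2:L \to G$ be saturated homomorphisms of admissible groups of finite type, with $G$ smooth.
Let $L$ act on $G$ by $l \cdot g=f_2(l)gf_1(l)^{-1}$, and put
\[
T=T_0 \times T_{f_1} \times T_{f_2}, \qquad Y=L_T \times^L G.
\]
Let $y \in G(k) \subset Y(k)$ have closed orbit $O$ under $L_T$, and write $L' \subset L$ for its stabiliser and $\mathfrak m \subset k[Y]$ for its ideal.
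Then $L'$ is a tame subgroup of $L$, and the surjection $\mathfrak m \to (\Theta_yO)^\vee$ has an $L'$-linear section.
\end{lem}

\begin{proof}
After conjugating $f_1$ we may assume $y=1$, so that $L'$ is the equaliser of $f_1$ and $f_2$.
As $O=L_T/L'$ is affine, $(L')^0_\red$ is reductive \cite{Ric}.
Let $x$ be nilpotent with $x \in \Lie L'$ or $\exp x \in L'(k)$.
Then $df_1(x)=df_2(x)$, so $\exp(tx) \in L'(k)$ for all $t$.
By Lemma~\ref{l:sub}, $L'$ is a tame subgroup, and it is admissible.
Put $D=(L')^\sms$.

By Lemma~\ref{l:torus} the action on $G$ extends to $L_T$.
Hence $Y=(T/Z) \times G$, with $D$ acting trivially on the first factor and by conjugation on the second.
Thus $\Theta_yY$ is the sum of $\Lie G^\sms$ and a trivial $D$-module.
The image $I \subset \Theta_yO$ of $\Lie L^\sms$ is its image under $df_2-df_1$, and so is a direct summand of $\Theta_yY$ by Theorem~\ref{t:split}\ref{i:summand}.

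We claim that $\Theta_yO/I$ has only trivial composition factors.
Since $\Lie L_T$ is the sum of $\Lie L^\sms$ and a trivial module, it suffices to consider the cokernel of the differential of $E=L_T/D \to O$ at the base point.
The map $L_T/(L')^0 \to O$ is \'etale, and $E$ is a torsor over $L_T/(L')^0$ under the group $J=(L')^0/D$ of multiplicative type.
Embed $J$ into a torus $J'$.
Then $E \times^J J'$ is smooth over $O$, and $E$ is a fibre of the $D$-invariant map $E \times^J J' \to J'/J$.
The cokernel is therefore a subquotient of the trivial module $\Lie(J'/J)$, which proves the claim.
By Theorem~\ref{t:split}\ref{i:triv}, $\Theta_yO/I$ is now a direct summand of $\Theta_yY/I$.
Hence $\Theta_yO$ is a direct summand of the $D$-module $\Theta_yY$.

The map $\mathfrak m \to (\Theta_yY)^\vee$ also has a $D$-linear section.
On the trivial summand, use functions pulled back from $T/Z$ and $G/G^\sms$.
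On the other summand use, as in \cite{BR}, the trace functions
\[
g \mapsto \operatorname{tr}\bigl(\ad(x)\Ad(g) \mid \Lie G^\sms\bigr), \qquad x \in \Lie G^\sms.
\]
They vanish at $1$, and their differentials are given by the non-degenerate Killing form.
Thus $\mathfrak m \to (\Theta_yO)^\vee$ has a $D$-linear section.
Since $L'/D$ is linearly reductive, it has an $L'$-linear one.
\end{proof}

An \emph{admissible gerbe} is an algebraic stack of finite type over $k$ which becomes $BL$ over an algebraic closure $\kbar$, with $L$ admissible of finite type.
A morphism of such gerbes is \emph{saturated} if it is given over $\kbar$ by a saturated homomorphism.

The groups $Z$, $T_0$ and $T_f$ of Section~\ref{s:tame} are canonical, so they descend to group schemes over an admissible gerbe $\Gamma$.
For a smoothing torus $T$ over $\Gamma$, pushing out along $Z \to T$ gives an admissible gerbe $\Gamma_T$, which is $BL_T$ over $\kbar$.
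Explicitly, if a groupoid $K$ presents $\Gamma$, then $(T \rtimes K)/Z$ presents $\Gamma_T$.
The morphism $\Gamma \to \Gamma_T$ is affine.

Let $\sY$ be affine and of finite type over $\Gamma$.
Then $\sY_{\kbar}$ is the quotient of an affine scheme by the smooth group $L_{T_0}$, whose identity component is reductive.
Hence $\Spec(B)$, with $B=H^0(\sY,\sO_\sY)$, is an adequate moduli space for $\sY$, and each geometric fibre contains exactly one closed orbit.
A morphism $\xi:(X,H) \to \sY$ defines a $k$-point $B \to A \to k$.
The closed orbit above it is Galois stable.
As $k$ is perfect, it descends with its reduced structure to a closed substack
\[
c(\xi) \subset \sY
\]
which is a gerbe over $k$.
For a morphism $u:\sY \to \sY_1$ of two such stacks, the definition gives:
\begin{equation}\label{e:centre}
\text{if $u$ sends $c(\xi)$ to a closed point, then that point is $c(u\xi)$.}
\end{equation}

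We use Luna's fundamental lemma in the following form (\cite[\S 3]{AHR}; for normal varieties see \cite{BR}).
Let $\sW \to \sY$ be an affine morphism of stacks of finite type over $k$, with adequate moduli spaces $\Spec(B_1)$ and $\Spec(B)$.
Suppose that it is \'etale at a closed point $w$, sends $w$ to a closed point, and induces an isomorphism of stabilisers there.
Then the image of $w$ has an open neighbourhood $U \subset \Spec(B_1)$, \'etale over $\Spec(B)$, above which $\sW$ is isomorphic to $\sY \times_B U$.

\begin{prop}\label{p:slice}
Let $f_1,f_2:\Gamma \to \Delta$ be saturated morphisms of admissible gerbes, and let $\sY=\underline{\Iso}(f_1,f_2)$, which is affine over $\Gamma$.
Let $\xi:(X,H) \to \sY$ lie above $x:(X,H) \to \Gamma$.
Then $\Gamma'=c(\xi)$ is an admissible gerbe, and $\Gamma' \to \Gamma$ is faithful and saturated.
For some smoothing torus $T$, the composite of $x$ with $\Gamma \to \Gamma_T$ factors up to isomorphism through $\Gamma'$.
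\end{prop}

\begin{proof}
Replacing $\Delta$ by its canonical smoothing replaces $\sY$ by a stack in which it is closed.
By \eqref{e:centre} this does not change $\Gamma'$, so we may assume that $\Delta$ has smooth stabilisers.
Take $T$ as in Lemma~\ref{l:section}.
In the notation of that lemma, $\sY_{\kbar}=[G/L]=[Y/L_T]$ and $\Gamma'_{\kbar}=BL'$.
This gives the first statement.

The affine morphism $\sY \times_{\Gamma_T} \Gamma' \to \Gamma'$ has a canonical section, and over $\kbar$ it is $[Y/L'] \to BL'$ with the section $y$.
The surjection $\mathfrak m \to (\Theta_yO)^\vee$ thus descends to a surjection of quasi-coherent sheaves on $\Gamma'$.
It splits over $\kbar$ by Lemma~\ref{l:section}.
Since the existence of a splitting is a linear problem, it splits over $k$.
Let $\sW \subset \sY \times_{\Gamma_T} \Gamma'$ be the zero locus of the image of a splitting.

Over $\kbar$ we have $\sW=[W/L']$, where $W \subset Y$ is smooth at $y$ and
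\[
\Theta_yY=\Theta_yW \oplus \Theta_yO.
\]
The affine morphism $\sW \to \sY$ is given by $L_T \times^{L'} W \to Y$.
The source is a fibre bundle over the smooth variety $O$, with fibre $W$ and with a section defined by $y$.
It is thus smooth of dimension $\dim Y$ at the base point.
The differential there is surjective, because its image contains $\Theta_yW$ and $\Theta_yO$.
Hence $\sW \to \sY$ is \'etale along the closed substack $\Gamma' \subset \sW$, which it maps isomorphically onto $\Gamma' \subset \sY$.

The fundamental lemma now gives an \'etale $U \to \Spec(B)$, with a $k$-point above the point $B \to A \to k$.
Since $A$ is henselian, $\Spec(A) \to \Spec(B)$ lifts to $U$.
Therefore $\xi$ lifts to $\sW$.
By construction $\sW \to \Gamma_T$ factors through $\Gamma'$.
\end{proof}

\section{Universal and minimal admissible groupoids}\label{s:universal}

We use the facts on transitive affine groupoids in \cite[\S\S 3, 7]{OS}, which hold in any characteristic.
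A transitive affine groupoid $K$ over $H$ amounts to an affine gerbe $\Gamma$ with a morphism $(X,H) \to \Gamma$, where $K=X \times_\Gamma X$ \cite[\S 3]{Del90}.
Conjugacy of morphisms to $K$ is by $H$-invariant cross-sections of the group scheme $K^{\mathrm{diag}}$ over $X$.

For groupoids of finite type, admissibility and saturated morphisms are defined through their gerbes.
General admissible groupoids and their saturated morphisms are defined by passing to limits, as for groups.
A \emph{tame subgroupoid} of $\lim K_j$ is the limit of a system of admissible subgroupoids $K'_j \subset K_j$ over $H$, with saturated embeddings and faithfully flat transition maps.
Call $K$ \emph{minimal} if it has no tame subgroupoid but itself.

A descending chain of tame subgroupoids becomes stationary in each $K_j$, and the stationary values again define a tame subgroupoid.
By Zorn's lemma, every admissible groupoid over $H$ thus contains a minimal one.
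If $\lim K_j$ is minimal, then so is each $K_j$, as one sees by taking inverse images and using Lemma~\ref{l:image}.

The general form of the condition on units is as follows.
\begin{itemize}
\item[(U)] Either $p=0$, or $H^0_H(X,x^*T)$ is $p$-divisible for every admissible gerbe $\Gamma$, torus $T$ over $\Gamma$, and morphism $x:(X,H) \to \Gamma$.
\end{itemize}

\begin{lem}\label{l:U}
Suppose that $p>0$.
\begin{enumerate}
\item\label{i:Ured}
Condition \textup{(U)} holds if $X$ is reduced and $A=k$.
Also $H^0(\Gamma,T)$ is $p$-divisible for every torus $T$ over an admissible gerbe $\Gamma$.
\item\label{i:Uequiv}
For $k$ algebraically closed and $H=X$, condition \textup{(U)} agrees with that of Theorem~\textup{\ref{t:repr}}.
\end{enumerate}
\end{lem}

\begin{proof}
The torus $T$ is split by a torsor over $\Gamma$ under a finite constant group $\Pi$.
Let $A'$ be the ring of $H$-invariant functions on the pullback of this torsor to $X$.
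Then $H^0_H(X,x^*T)$ is the group of $\Pi$-invariants in a product of copies of $A'^*$.

\ref{i:Ured}
The ring $A'$ is reduced, and is integral over $A'^\Pi=k$, so it is perfect.
Thus $A'^*$ is uniquely $p$-divisible, and so is the group of invariants.
The same argument applies with $\Gamma$ in place of $(X,H)$.

\ref{i:Uequiv}
Here $\Gamma=BL$, and we may take $\Pi=\pi_0(L)$, which has order prime to $p$.
If $A'^*$ is $p$-divisible, taking norms shows that the invariants are.
For the converse, take $\Gamma=B\Pi$ and $T=\bG_m^\Pi$, with $\Pi$ the group of the given cover.
\end{proof}

\begin{prop}\label{p:unique}
Suppose that \textup{(U)} holds.
Any two saturated morphisms $f_1,f_2:K \to K'$ of admissible groupoids over $H$ with $K$ minimal are conjugate.
\end{prop}

\begin{proof}
Assume first that $K$ and $K'$ are of finite type, with gerbes $\Gamma$ and $\Delta$.
Let $x:(X,H) \to \Gamma$ be the structural morphism.
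The equality $f_1x=f_2x$ defines a morphism $\xi$ to $\sY=\underline{\Iso}(f_1,f_2)$.
Let $\Gamma'$ and $T$ be as in Proposition~\ref{p:slice}, and write $x_T$ for the composite of $x$ with $\Gamma \to \Gamma_T$.

The liftings of $x_T$ to $\Gamma$ are the invariant sections of $X \times_{\Gamma_T} \Gamma=x^*(T/Z)$.
The invariant sections of $x^*T$ are automorphisms of $x_T$, and act on these liftings by translation.
This action is transitive.
Indeed $Z=1$ if $p=0$, while for $p>0$ the endomorphism $p^r$ of $T/Z$ factors through $T \to T/Z$, and (U) applies to $T/Z$.
All liftings of $x_T$ are therefore isomorphic as morphisms to $\Gamma$.
Hence $x$ itself factors through $\Gamma'$.

Thus $X \times_{\Gamma'} X$ is a tame subgroupoid of $K$.
By minimality, $\Gamma' \to \Gamma$ is an isomorphism.
In other words $c(\xi)$ is a section of $\sY \to \Gamma$.
Its pullback along $x$ is an invariant cross-section $v$ of $K'^{\mathrm{diag}}$ which conjugates $f_1$ to $f_2$.

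In general, write $K=\lim K_i$ and $K'=\lim K'_j$.
For each $j$ and all large $i$, the above gives a cross-section $v_{ij}$ of $(K'_j)^{\mathrm{diag}}$.
Over $\kbar$, the point $c(\xi)$ is a fixed point for twisted conjugation.
As the transition maps of $(K_i)$ are faithfully flat, the maps between the stacks $\sY$ send fixed points to fixed points, and these are closed.
By \eqref{e:centre}, the $v_{ij}$ are thus independent of $i$ and compatible as $j$ varies.
Their limit conjugates $f_1$ to $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:init}}]
The last statement is Lemma~\ref{l:U}\ref{i:Ured}.

Suppose that (U) holds.
The isomorphism classes of admissible groupoids of finite type over $H$ form a set.
Let $K_0$ be a minimal tame subgroupoid of the product of a set of representatives.
It has a saturated morphism to every admissible groupoid of finite type over $H$.
By Proposition~\ref{p:unique}, it remains to construct one to an arbitrary admissible $K=\lim K_j$.

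Choose a minimal tame subgroupoid $\widetilde K$ of the product of $K_0$ and $K$.
The projection $q:\widetilde K \to K_0$ is faithfully flat, by Lemma~\ref{l:image} and minimality of $K_0$.
By Proposition~\ref{p:unique}, each $\widetilde K \to K_j$ is conjugate to the composite of $q$ with a saturated morphism $K_0 \to K_j$.
The kernel of $q$ thus maps trivially to $K$, and so is trivial.
Hence $q$ is an isomorphism.
The resulting morphism $K_0 \to K$ is saturated, since its components are conjugate to saturated morphisms.

Conversely, suppose that $p>0$ and that $K_0$ is initial.
Let $\Gamma$, $T$ and $x$ be as in (U), put $K=X \times_\Gamma X$, and let $t$ be an invariant section of $x^*T$.
The admissible groupoid $K'=x^*T \rtimes K$ acts transitively on the scheme $x^*T$ by
\[
(s,v) \cdot t'=s^p\,v(t').
\]
The stabiliser $K_t$ of $t$ is a tame subgroupoid over $H$, because its geometric fibres are conjugate to $\Ker(p:T \to T) \rtimes L$.
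Choose saturated morphisms $u:K_0 \to K$ and $K_0 \to K_t$.
As morphisms to $K'$ they are conjugate by an invariant cross-section $(s,v)$.
The section $v^{-1}(s^{-p}t)$ is then fixed by the admissible groupoid $u(K_0)$.
It thus descends to the gerbe of $u(K_0)$, where it is a $p$th power by Lemma~\ref{l:U}\ref{i:Ured}.
Hence $t$ is a $p$th power.
\end{proof}

\section{Applications to principal bundles}\label{s:bundles}

\emph{Here $k$ is algebraically closed and $H=X$.}

\medskip

By \cite[Corollary~7.9]{OS}, the assignment $(G,P) \mapsto \underline{\Iso}_G(P)$ is an equivalence from principal bundles up to conjugacy to transitive affine groupoids up to conjugacy.
The gerbe of $\underline{\Iso}_G(P)$ is $BG$, so the equivalence respects admissibility and saturated morphisms.
Theorem~\ref{t:repr}\ref{i:all} therefore follows from Theorem~\ref{t:init} and Lemma~\ref{l:U}\ref{i:Uequiv}.

Without (U) we use a quotient of $H^1$.
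Let $L$ be admissible of finite type.
Identify two principal $L$-bundles if their push forwards along every saturated homomorphism to a smooth admissible group of finite type are isomorphic.
This defines a quotient functor $\overline{H}(L)$ of $H^1(X,L)$, which equals $H^1(X,L)$ when $L$ is smooth.

\begin{lem}\label{l:equalise}
Let $f_1,f_2:L \to G$ be saturated homomorphisms of admissible groups of finite type which send $q \in \overline{H}(L)$ to the same element.
Then $q$ comes from a tame subgroup $L'$ of $L$ on which $f_1$ and $f_2$ are conjugate.
\end{lem}

\begin{proof}
Let $Q$ represent $q$, and let $T'$ be a smoothing torus for $G$.
The two push forwards of $Q$ to $G_{T'}$ are isomorphic.
Proposition~\ref{p:slice} gives a tame subgroup $L'$ on which $f_1$ and $f_2$ are conjugate in $G_{T'}$.
It also gives an $L$-bundle $Q'$, induced from $L'$, which becomes isomorphic to $Q$ under some $L \to L_T$.

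Since $G_{T'}(k)=T'(k)G(k)$, we may suppose after conjugating in $G$ that $f_2=tf_1t^{-1}$ on $L'$, with $t \in T'(k)$.
For $l \in L'(k)$, the commutator of $t$ and $f_1(l)$ is a $k$-point of the infinitesimal group $T' \cap G$, so is trivial.
As $G$ acts on $T'$ through $\pi_0(G)$, it follows that $f_1=f_2$ on $L'$.

It remains to show that $Q'$ has class $q$.
We regard $Z$ and the tori below as group schemes over $X$ by twisting with $Q$.
The bundle $Q'$ is the reduction defined by a section of $T/Z$.
It is thus the twist of $Q$ by the inverse image $\zeta$ of this section in $T$, a $Z$-torsor whose push forward to $T$ is trivial.
Let $f$ be a saturated homomorphism from $L$ to a smooth admissible group.
Then $f_*Q'$ is the twist of $f_*Q$ by the $T_f$-torsor $f_*\zeta$.
The class of this torsor is killed by the order of $Z$.
On the cover $Q/L^0$ the tori are split, so $Z \to T_f$ extends to $T$, and the class becomes trivial.
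It is therefore also killed by the order of $\pi_0(L)$.
The two orders are coprime, so $f_*Q' \cong f_*Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:repr}\ref{i:smooth}}]
Consider pairs $(L,q)$ with $L$ admissible of finite type and $q \in \overline{H}(L)$, and saturated homomorphisms between them up to conjugacy.
Call a pair minimal if $q$ comes from no proper tame subgroup.
By taking products and using the descending chain condition, we see that any two pairs receive morphisms from a common minimal pair.
A morphism to a minimal pair is faithfully flat by Lemma~\ref{l:image}.
By Lemma~\ref{l:equalise}, there is at most one morphism from a minimal pair to a given pair.
The isomorphism classes of minimal pairs $(L_\lambda,q_\lambda)$ thus form a directed set $\Lambda$, and we have natural bijections
\begin{equation}\label{e:colim}
\colim_{\lambda \in \Lambda} \Hom^\sat(L_\lambda,G)/G(k) \iso \overline{H}(G).
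\end{equation}
It is now enough to choose representatives $u_{\lambda\mu}:L_\mu \to L_\lambda$ for $\lambda<\mu$ which are compatible with composition, and to put $G_0=\lim L_\lambda$.

For a finite subset $F$ of $\Lambda$ with a greatest element $\nu$, let $C_F$ be the set of compatible choices over $F$.
Such a choice is determined by the $u_{\lambda\nu}$, and these may be arbitrary representatives.
The group $\Pi=\prod_\lambda (L_\lambda)_\red$ acts on $C_F$ by conjugating sources and targets.
The action is transitive with reductive stabilisers, so $C_F$ is the set of points of an affine homogeneous space.

The limit $C$ of these spaces is a non-empty affine scheme.
The morphism $\Pi \times C \to C \times C$ is a filtered limit of faithfully flat morphisms, so $[C/\Pi]$ is an affine gerbe.
By \cite[Corollary~7.7]{OS} it has a $k$-point, that is, a $\Pi$-torsor over $k$ with an equivariant map to $C$.
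This torsor is trivial by \cite[Proposition~7.4]{OS}.
Hence $C$ has a $k$-point, which is the required choice.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{c:min}}]
Let $f:G_0 \to G$ correspond to $P$.
By \eqref{e:colim}, $P$ reduces to the tame subgroup $f(G_0)$.
If $P$ reduces to a tame subgroup $L$, then the class of the reduction in $\overline{H}(L)$ comes from some $G_0 \to L$.
Its composite with the embedding is conjugate to $f$.
\end{proof}

\section{Counterexamples}\label{s:sharp}

\emph{Here $k$ is algebraically closed of characteristic $p>0$.}

\medskip

We prove Theorem~\ref{t:sharp}.
The root systems in question are those with $h=p-1 \ge 4$, and $D_8$ for $p=17$.

\begin{lem}\label{l:obstruct}
Suppose that $G_0$ and bijections as in Theorem~\textup{\ref{t:sharp}} exist for $X$.
Let $F$ be admissible and simple, $G$ be simple of type $\Phi$, and $\varphi_1,\varphi_2:F \to G$ be saturated embeddings.
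Let $P_1$ and $P_2$ be principal $F$-bundles which reduce to no proper smooth tame subgroup, with $\varphi_{1*}P_1 \cong \varphi_{2*}P_2$.
Then $\varphi_1(F)$ and $\varphi_2(F)$ are conjugate in $G$.
If $F$ has type $A_1$ and $\varphi_1=\varphi_2$, then $P_1 \cong P_2$.
\end{lem}

\begin{proof}
Let $\rho_i:G_0 \to F$ correspond to $P_i$.
By Lemmas~\ref{l:image} and \ref{l:torus}, its image lies in a smooth tame subgroup with the same semisimple part.
The bundle $P_i$ reduces to this subgroup, which is therefore $F$.
Hence $\rho_i$ is faithfully flat.
Now $\varphi_1\rho_1$ and $\varphi_2\rho_2$ are conjugate, which gives the first statement.
In the second, the conjugating element induces an automorphism of $F$.
This is inner, so $\rho_1$ and $\rho_2$ are conjugate.
\end{proof}

The schemes $X$ will be first order thickenings of approximations to a classifying stack.
Let $S$ be $SL_2$ or $PGL_2$.
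Embed $S \times \bG_m$ into some $GL(E)$, with $\bG_m$ as the scalars.
Let $U$ be the variety of surjections $k^N \to E$, with $N$ so large that its complement in $\Hom(k^N,E)$ has codimension at least $3$.
The quotient $X_0=U/(S \times \bG_m)$ is affine over a Grassmannian, and carries the principal $S$-bundle $P_0=U/\bG_m$.

The ring $H^0(U,\sO_U)$ is the polynomial ring, and $H^1(U,\sO_U)=0$.
Taking invariants under $\bG_m$ gives $H^0(P_0,\sO)=k$ and $H^1(P_0,\sO)=0$.
Hence
\begin{equation}\label{e:coh}
H^i(X_0,P_0 \times^S V)=H^i(S,V), \qquad i=0,1,
\end{equation}
for every $S$-module $V$.
Also, for an affine $S$-scheme $Y$, the sections of $P_0 \times^S Y$ are the fixed points of $Y$.
A Galois cover of $X_0$ of degree prime to $p$ is trivial.
Indeed its pullback to $U$ extends to affine space by purity, and so is trivial, and $U \to X_0$ has connected fibres.

Given a finite-dimensional $S$-module $R$ with $\Hom_S(R,k)=0$, put
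\[
X=\Spec\bigl(\sO_{X_0} \oplus (P_0 \times^S R^\vee)\bigr),
\]
where the second summand has square zero.
Then $H^0(X,\sO_X)=k$ and (U) holds.
Let $S \to F$ be a homomorphism to a smooth group.
By \eqref{e:coh}, the deformations to $X$ of $P_0 \times^S F$ are classified by
\[
\Ext^1_S(R,\ff),
\]
compatibly with push forward in $F$.

We write $\Tm(c)$ for the indecomposable tilting module of highest weight $c$.
For $p \le c \le 2p-2$ it has socle $\Lm(2p-2-c)$, and its character is the sum $\chi(c)+\chi(2p-2-c)$ of two Weyl characters \cite{Sei00}.

\subsection*{The case $h=p-1$}
Let $G$ be simple of type $\Phi$, and let $S \subset G$ be the image of the principal homomorphism, with Lie algebra $\mathfrak s=\Lm(2)$.
The $S$-module $\fg$ is tilting \cite[Theorem~1.1]{Sei00}.
Its character is $\sum\chi(2m_i)$, where the $m_i$ are the exponents of $\Phi$.
The largest exponent is $p-2$, so $\Tm(2p-4)$ is a summand.
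This summand accounts for the single occurrence of $\chi(2)$.
Hence $\mathfrak s$ is not a direct summand of $\fg$.

Take $R=\fg/\mathfrak s$, which has no trivial composition factor.
The class $\eta \in \Ext^1_S(R,\mathfrak s)$ of the extension $\fg$ is non-zero, and its image in $\Ext^1_S(R,\fg)$ is zero.
Let $P_1$ and $P_2$ be the deformations of $P_0$ with classes $\eta$ and $0$.
Their push forwards to $G$ are isomorphic.
Neither reduces to a proper tame subgroup $M$, since $S/M$ is affine and has no fixed point.
They are not isomorphic, because every automorphism of $P_0$ extends to $P_2$, so that an isomorphism would force $\eta=0$.
By Lemma~\ref{l:obstruct}, no $G_0$ exists.

\subsection*{The case of $D_8$ for $p=17$}
Let $F=\mathrm{Spin}_9$, with principal subgroup $S$ and spin module $V$, and let $G=SO(V)$.
As $S$-modules,
\[
V=\Lm(10) \oplus \Lm(4), \qquad \ff=\Lm(2) \oplus \Lm(6) \oplus \Lm(10) \oplus \Lm(14).
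\]
The spin embedding $\varphi_1:F \to G$ is saturated, by Lemma~\ref{l:height} applied to $F$ and $G$ acting on $V$.
Let $\tau \in O(V)$ be $1$ on $\Lm(10)$ and $-1$ on $\Lm(4)$, and put $\varphi_2=\tau\varphi_1\tau^{-1}$.
The two embeddings agree on $S$.
Their images are not conjugate in $G$.
Indeed $\det\tau=-1$, while the normaliser of $\varphi_1(F)$ in $O(V)$ is $\pm\varphi_1(F) \subset G$, since $V$ is simple and $F$ has only inner automorphisms.

Let $j:\Lm(14) \to \ff$ be the embedding.
Since $\bigwedge^2\Lm(4)$ has weights at most $6$, we have
\[
d\varphi_1 \circ j=u+v, \qquad d\varphi_2 \circ j=u-v,
\]
where $u$ has values in $\bigwedge^2\Lm(10)$ and $v$ has values in $\Lm(10) \otimes \Lm(4)$.
The tilting module $\bigwedge^2\Lm(10)$ is $\Tm(18) \oplus \Lm(10) \oplus \Lm(6) \oplus \Lm(2)$.
Thus $u$ is a multiple of the embedding of the socle $\Lm(14)$ of $\Tm(18)$.

Take $R=\Tm(18)/\Lm(14)$, whose composition factors are $\Lm(18)$ and $\Lm(14)$.
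Let $\varepsilon \ne 0$ in $\Ext^1_S(R,\Lm(14))$ be the class of $\Tm(18)$.
Then $u\varepsilon=0$.
Let $P_1$ and $P_2$ be the deformations of $P_0 \times^S F$ with classes $j\varepsilon$ and $-j\varepsilon$.
Both $\varphi_{1*}P_1$ and $\varphi_{2*}P_2$ have class $v\varepsilon$, so they are isomorphic.

Suppose that $P_i$ reduces to a smooth tame subgroup $M$.
Over $X_0$ the reduction is given by a fixed point of $S$ on $F/M$.
After conjugation we may thus assume that $S \subset M$ and that the reduction is a deformation of $P_0 \times^S M$.
Then $j\varepsilon$ comes from $\Ext^1_S(R,\Lie M)$, so $\Lie M$ contains $\Lm(14)$.
By Lemma~\ref{l:height}, $h(M) \ge 8$.
A semisimple group of rank at most $4$ with $h \ge 8$ has dimension at least $36$, so $M=F$.
By Lemma~\ref{l:obstruct}, no $G_0$ exists.

\subsection*{Curves of genus $2$}
Let $p \ge 5$.
A general curve of genus $2$ carries exactly $(p^3-p)/24>1$ dormant $PGL_2$-opers (\cite{Moc}; see also \cite{LP,Oss}).
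Push forward along the principal embedding $\varphi:PGL_2 \to PGL_{p-1}$ turns each into a dormant $PGL_{p-1}$-oper.
By \cite{Hos,Wak}, there is only one of these up to isomorphism.

Let $X$ be the Frobenius twist of the curve.
Cartier descent gives non-isomorphic principal $PGL_2$-bundles $P_1$ and $P_2$ over $X$ with $\varphi_*P_1 \cong \varphi_*P_2$.
Each $P_i$ is the projectivisation of a stable bundle $E_i$ of rank $2$ whose Frobenius pullback is not semistable.

The identity component of a proper smooth tame subgroup of $PGL_2$ is a torus.
If $P_i$ reduced to such a subgroup, $E_i$ would become a sum of line bundles on a finite \'etale cover.
These would have equal degree, since semistability is preserved by \'etale pullback.
The Frobenius pullback of $E_i$ would then be semistable, which it is not.
Lemma~\ref{l:obstruct} shows again that no $G_0$ exists.
This completes the proof of Theorem~\ref{t:sharp}. \qed

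\begin{exmp}\label{ex:frob}
Let $p \ge 3$ and let $X$ be an elliptic curve.
Suppose that natural bijections \eqref{e:bij} existed with all homomorphisms allowed in place of the saturated ones.
Let $P$ be the push forward to $SL_2$ of a non-trivial principal $\bG_a$-bundle, and let $\rho:G_0 \to SL_2$ correspond to it.
The rank $2$ bundle associated to $P$ remains a non-split extension of $\sO$ by $\sO$, and so remains indecomposable, on every connected \'etale cover of degree prime to $p$.
The image of $\rho$ thus lies neither in the normaliser of a torus nor in a finite group of order prime to $p$.
As it is a quotient of a tame group, it is $SL_2$.
The composite of $\rho$ with the Frobenius of $SL_2$ is then neither trivial nor conjugate to $\rho$.
But $H^1(X,\bG_a)$ has dimension $1$, so the push forward of $P$ along Frobenius is trivial or isomorphic to $P$.
This is a contradiction.
\end{exmp}

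\end{document}
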